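\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{fact}{Fact}
\newtheorem*{quest}{Question}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Cantor set complement made of ideal octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue regular ideal octahedra into a complete hyperbolic manifold homeomorphic to the complement of a Cantor set in $\BS^3$. This gives an elementary proof of a theorem of Souto and Stover.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cantor set} is a space homeomorphic to the middle-thirds set. It has been known since Antoine \cite{Antoine} that the complement of a Cantor set in the $3$-sphere depends on the embedding and can have a large fundamental group. Souto and Stover \cite{SS} showed that it can even be hyperbolic. The purpose of this note is to give a short, explicit proof of their result.

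\begin{thm}[Souto--Stover]\label{main}
The sphere $\BS^3$ contains a Cantor set $C$ such that $\BS^3\setminus C$ carries a complete hyperbolic metric.
\end{thm}

In \cite{SS} the complement is cut along closed surfaces of genus $2$. The hyperbolic metrics on the pieces have no reason to match, so the metric is found as a limit. Producing the limit requires Thurston's hyperbolization and compactness theorems. Identifying its topology requires the tameness theorem, least area surfaces, and theorems of Johannson and Waldhausen. Later, Cremaschi \cite{Cremaschi} proved a hyperbolization theorem for a large class of manifolds of infinite type, and Cremaschi and Vargas Pallete \cite{CVP} built hyperbolic Cantor set complements with prescribed geometric limits. Both papers also rest on the general theory of Kleinian groups.

We cut along thrice-punctured spheres instead. These surfaces are rigid, so the metrics on the pieces always match and no limit of metrics is needed. Two pieces suffice, one made of a single regular ideal octahedron and the other of two. Gluing copies of them along a tree gives a complete hyperbolic metric on the complement of a compact set in $\BS^3$. This set is not yet a Cantor set, because each cusp runs along an arc contained in it. We then re-embed the complement so that the arcs shrink to points, by halving the edges of a graph again and again. Apart from the rigidity of the thrice-punctured sphere, the proof uses only elementary hyperbolic geometry and piecewise linear topology.

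The ingredients are not new. The passage from tetrahedra to ideal octahedra is taken from Costantino, Frigerio, Martelli and Petronio \cite{CFMP}. The smaller of our two pieces is \cite[Example 2.1]{HHMP}, and the larger appears in \cite{Agol,CFMP}. Cutting and pasting along thrice-punctured spheres is familiar from Adams \cite{Adams}, and shrinking by successive re-embeddings is the method of Bing \cite{Bing}. For earlier wild Cantor sets that discs can cross in finitely many points, see \cite{Babich,Skora}. Our contribution is the pattern in which the pieces are glued, and the observation that this pattern can be shrunk.
\medskip

We do not reprove the general hyperbolization criterion of \cite{SS}, for which we have no need. Note also that our metric has cusps of rank one, and that the argument depends on them. This suggests the following.

\begin{quest}
Can the complement of a Cantor set in $\BS^3$ cover a closed hyperbolic $3$-manifold?
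\end{quest}

Section \ref{sec-top} describes a nested sequence of thickened graphs in $\BS^3$. In section \ref{sec-geom} we put a complete hyperbolic metric on the complement of their intersection, and in section \ref{sec-cantor} we shrink the intersection to a Cantor set.

\section{}\label{sec-top}

Graphs and balls in $\BS^3$ will be piecewise linear (PL). Graphs are finite and trivalent; they may be disconnected and may have loops. A \emph{handcuff} is a graph consisting of two disjoint loops and an edge joining them, its \emph{bar}.

A \emph{beaded graph} $X\subset\BS^3$ is the union of a graph $G$ and of disjoint closed balls, the \emph{beads}, which are regular neighborhoods of the vertices in the pair $(\BS^3,G)$. Thus each bead $B$ lies in a larger ball $B^+$, as close to $B$ as we wish, with a PL chart
\begin{equation}\label{chart}
(B^+,B)\cong\big([-2,2]^3,[-1,1]^3\big)
\end{equation}
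in which $G$ is the union of the three positive half-axes. We call the three points of $G\cap\D B$ the \emph{marked points} of $B$. The \emph{exterior} $E(X)$ is obtained from $\BS^3$ by deleting $G$ and the interiors of the beads. It is a $3$-manifold with interior $\BS^3\setminus X$, and its boundary consists of one thrice-punctured sphere for each bead.

Everything will be built from two examples. Let $\Delta$ be a tetrahedron with vertices $0,1,2,3$ and barycentric coordinates $x_0,\dots,x_3$. In both examples the graph is the image of the edges of $\Delta$, and the beads are formed by the corners $\{x_i\ge 3/4\}$.
\begin{itemize}
\item Glue two copies of $\Delta$ by the identity of $\D\Delta$. The result is $\BS^3$, and the edges form a complete graph on four vertices. Call this beaded graph $K$.
\item In one copy of $\Delta$, glue the face $012$ to $013$ by the transposition $(23)$, and the face $023$ to $123$ by the transposition $(01)$. Since $\Delta$ is the join of the edges $01$ and $23$, and the gluings just close each of these edges up into a circle, the result is $\BS^1*\BS^1=\BS^3$. The other four edges become a single arc joining the two circles, so the graph is a handcuff. Call this beaded graph $H$.
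\end{itemize}

Beaded graphs can be inserted into one another. Let $B$ be a bead of $X$ and $B'$ a bead of another beaded graph $Z$. Choose a PL homeomorphism $f$ from the ball $\overline{\BS^3\setminus B'}$ onto $B$ which takes marked points to marked points; these can be matched in any order. To \emph{insert $(Z,B')$ into $B$} is to replace $X$ by
$$X'=(X\setminus B)\cup f\big(\overline{Z\setminus B'}\big).$$
This is again a beaded graph, provided that no circle without vertices is created, and that will never happen below. By construction
\begin{equation}\label{glue}
X'\subset X\qquad\text{and}\qquad E(X')=E(X)\cup f(E(Z)),
\end{equation}
where the two parts meet exactly in the thrice-punctured sphere on $\D B$.

Inserting $H$, with either of its beads as $B'$, replaces $B$ by two disjoint objects. One is an arc joining two of the marked points. The other is a \emph{lollipop} on the third marked point, by which we mean an arc leading to a new bead that carries a loop.

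Now let $v_0,v_1,v_2,v_3$ be the vertices of $K$, and read the indices $1,2,3$ cyclically. For $i=1,2,3$ insert $H$ into the bead at $v_i$, so that the arc joins the edge $v_0v_i$ to the edge $v_iv_{i+1}$ and the lollipop is attached to the edge $v_{i-1}v_i$. Call the result $Y$, and let $B_0$ be its bead at $v_0$. The edge of $Y$ which leaves $v_0$ towards $v_i$ continues along $v_iv_{i+1}$ and ends in the lollipop placed at $v_{i+1}$. These three paths use every edge of $K$ exactly once. Hence \emph{inserting $(Y,B_0)$ into a bead replaces that bead by three disjoint lollipops, one on each marked point}. We will never need to know how the lollipops are linked.

Set $X_0=H$, and obtain $X_{n+1}$ from $X_n$ by inserting $(Y,B_0)$ into every bead. Let $G_n$ be the graph underlying $X_n$. In passing from $G_n$ to $G_{n+1}$ we detach the edges from one another at the vertices and put a lollipop on both ends of each edge. We record this as a lemma.

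\begin{lem}\label{combinatorics}
The sets $X_n$ are nested, and every component of $G_n$ is a handcuff. The components of $X_{n+1}$ correspond bijectively to the edges of $G_n$. The component $X_e$ corresponding to an edge $e$ consists of the part of $e$ outside the beads of $X_n$ and of two lollipops, which lie in the beads at the ends of $e$. In particular, each component of $X_n$ contains exactly three components of $X_{n+1}$.\qed
\end{lem}

\section{}\label{sec-geom}

This section is devoted to the geometry of the open manifold
$$M=\BS^3\setminus\bigcap_{n\ge0}X_n.$$

\begin{prop}\label{metric}
The manifold $M$ is homeomorphic to a complete hyperbolic $3$-manifold.
\end{prop}

We begin with the two basic exteriors, following \cite{CFMP,HHMP}. An \emph{annular cusp} of circumference $\delta$ is a space $(\BR/\delta\BZ)\times[0,w]\times[0,\infty)$ with the hyperbolic metric $e^{-2t}(dx^2+dy^2)+dt^2$.

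\begin{lem}\label{pieces}
Each of $E(K)$ and $E(H)$ has a hyperbolic metric with totally geodesic boundary, in which it is the union of a compact set and finitely many disjoint annular cusps.
\end{lem}

\begin{proof}
Remove from $\Delta$ the four sets $\{x_i>3/4\}$. Collapsing what is left of each of the six edges to a point turns this truncated tetrahedron into an octahedron. If we delete these six segments instead, we therefore obtain a space homeomorphic to the regular ideal hyperbolic octahedron $O$. The homeomorphism can be chosen so that the permutations of the vertices of $\Delta$ act on $O$ by isometries. Color a face of $O$ black if it comes from a face of $\Delta$, and white if it comes from a corner. Then $E(K)$ and $E(H)$ are obtained from two copies and one copy of $O$, respectively, by gluing the black faces in pairs by isometries.

Every edge of $O$ lies between a black face and a white face, and has dihedral angle $\pi/2$. So the edges are identified in pairs, and along each pair two white faces meet at angle $\pi$. This gives a hyperbolic metric with totally geodesic boundary.

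Finally, take small horoballs of equal size at the ideal vertices of $O$. Their boundaries meet $O$ in congruent Euclidean squares, each with two opposite black sides. The squares are glued along their black sides into flat bands, which are annuli because $\BS^3$ is orientable. The horoballs thus form annular cusps, and the rest has compact closure.
\end{proof}

In particular, all boundary components of $E(K)$ and $E(H)$ are complete hyperbolic surfaces of finite area. We glue them using the following classical statement.

\begin{fact}
Every homeomorphism between two complete hyperbolic thrice-punctured spheres of finite area is isotopic to an isometry.
\end{fact}

Indeed, any such surface is the double of an ideal triangle. Its isometries realize each permutation of the punctures with either orientation, and these data determine a homeomorphism up to isotopy \cite[Proposition 2.3]{FM}.

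\begin{proof}[Proof of Proposition \ref{metric}]
Since $\BS^3\setminus X_n\subset E(X_n)\subset\BS^3\setminus X_{n+1}$, the manifold $M$ is the increasing union of the $E(X_n)$. By \eqref{glue}, it is a locally finite union of \emph{pieces}, each a copy of $E(K)$ or $E(H)$, whose boundary components are glued in pairs in the pattern of a tree. Give each piece the metric of Lemma \ref{pieces}. By the Fact, each gluing map is isotopic to an isometry. The isotopies can be absorbed in disjoint collars of the boundary components, so gluing by these isometries yields a manifold homeomorphic to $M$, which we identify with $M$. As the boundaries of the pieces are totally geodesic, their metrics fit together into a hyperbolic metric on $M$.

It remains to check completeness. After shrinking the cusps of $E(K)$ and $E(H)$, we may assume that they all have the same circumference $\delta$. Extend the coordinate $t$ of the cusps by $0$ to the rest of each piece. On a boundary component, $t$ is determined by the metric of that surface: it equals $s\ge0$ on the simple closed horocycles of length $\delta e^{-s}$, and it vanishes elsewhere. So we get a well-defined $1$-Lipschitz function $t:M\to[0,\infty)$ which is proper on every piece.

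Fix $p\in E(X_0)$ with $t(p)=0$, and let $R>0$. In each of $E(K)$ and $E(H)$ the set $\{t\le R\}$ is compact. Hence there is $r>0$ such that every path in one of these two sets joining distinct boundary components of the piece has length at least $r$. Now consider a path in $M$ of length at most $R$ starting at $p$. It stays in $\{t\le R\}$. In order to leave $E(X_n)$ it must cross at least $n$ pieces from one boundary component to another, which is impossible if $n>R/r$. For such $n$, the ball of radius $R$ about $p$ lies in the compact set $E(X_n)\cap\{t\le R\}$. Therefore $M$ is complete.
\end{proof}

\section{}\label{sec-cantor}

We now re-embed $M$ as the complement of a Cantor set. Regard $X_0$ as a subset of $\BR^3\subset\BS^3$. From here on lengths and diameters are Euclidean, $|\alpha|$ denotes the length of $\alpha$, and homeomorphisms of $\BR^3$ are PL and compactly supported.

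We will use the standard move of \emph{sliding a vertex along an edge}. Let $\alpha$ be an arc in an edge of a graph, running from a vertex $v$ to an interior point $w$ of that edge, and let $\eps>0$. Thicken $\alpha$ to a narrow polyhedral band which contains the parts of the graph near $v$ and $w$. Erase $\alpha$, and reroute the other two half-edges at $v$ so that they run to $w$ inside the band, one on each side of $\alpha$. If they stay close enough to $\alpha$, each of them gains length less than $|\alpha|+\eps$. The move takes place in a thin regular neighborhood of $\alpha$. This is a ball which meets the old graph and the new graph in unknotted tripods with the same endpoints. Hence the move is realized by a homeomorphism supported in an arbitrarily small neighborhood of $\alpha$.

\begin{lem}\label{halving}
Let $U\subset\BR^3$ be an open neighborhood of $X_n$, and let $h$ be a homeomorphism of $\BR^3$ such that every edge of $h(G_n)$ has length less than $L$. Then there is a homeomorphism $h'$, equal to $h$ outside $U$, such that
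\begin{itemize}
\item every edge of $h'(G_{n+1})$ has length less than $L/2$, and
\item every component of $h'(X_{n+1})$ has diameter less than $L$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing all the sets involved by their images under $h$, we may assume that $h$ is the identity. Choose $\eps>0$ with $|e|+8\eps<L$ for every edge $e$ of $G_n$. We move $X_{n+1}$ in two steps.

First we contract the beads of $X_n$. Choose the balls $B^+$ of \eqref{chart} disjoint and contained in $U$. In each chart apply a homeomorphism of $[-2,2]^3$ which fixes the boundary, preserves the half-axes, and equals $x\mapsto\lambda x$ on $[-1,1]^3$. This preserves every edge of $G_n$. PL charts are bi-Lipschitz, so for small $\lambda>0$ the image of each bead $B$ has diameter less than $\eps$, and the image of $G_{n+1}\cap B$ has total length less than $\eps$. By Lemma \ref{combinatorics}, the component $X_e$ now lies in the open $\eps$-neighborhood $N_e$ of $e$. Its two loops have length less than $\eps$, and its bar has length $b_e<|e|+2\eps$.

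Next, for every $e$, slide each of the two vertices of $X_e$ along the bar through a distance $b_e/4$. Choose the supports of all these slides to be pairwise disjoint, with those for $X_e$ contained in $U\cap N_e$ and disjoint from the other components. Afterwards the bar has length $b_e/2<L/2$, and each loop has length less than
$$\eps+2\left(\frac{b_e}4+\eps\right)<\frac{|e|}2+4\eps<\frac L2.$$
The whole component, beads included, still lies in $N_e$, so its diameter is at most $|e|+2\eps<L$. Let $h'$ be the composition of the two steps.
\end{proof}

The theorem follows by iterating this lemma.

\begin{mainagain}
The sphere $\BS^3$ contains a Cantor set $C$ such that $\BS^3\setminus C$ carries a complete hyperbolic metric.
\end{mainagain}

\begin{proof}
Let $L$ exceed the length of every edge of $G_0$. We choose homeomorphisms $h_n$ of $\BR^3$ and numbers $\eta_n$ decreasing strictly to $0$ with the following properties, where $V_n$ is the closed $\eta_n$-neighborhood of $X_n$:
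\begin{enumerate}
\item[(a)] Every edge of $h_n(G_n)$ has length less than $2^{-n}L$.
\item[(b)] Every component of $V_n$ contains exactly one component of $X_n$.
\item[(c)] For $n\ge1$, every component of $h_n(V_n)$ has diameter less than $2^{1-n}L$.
\item[(d)] $h_{n+1}=h_n$ outside the interior of $V_n$.
\end{enumerate}
To start, let $h_0$ be the identity and take $\eta_0$ small enough for (b). Given $h_n$ and $\eta_n$, apply Lemma \ref{halving} with $U$ the interior of $V_n$. We obtain $h_{n+1}$ satisfying (a) and (d), such that the components of $h_{n+1}(X_{n+1})$ have diameter less than $2^{-n}L$. Then (b) and (c) hold for every sufficiently small $\eta_{n+1}<\eta_n/2$.

The sets $V_n$ are nested and $\bigcap_nV_n=\bigcap_nX_n$. By (d), the homeomorphism $h_n^{-1}h_{n+1}$ preserves $V_n$ and fixes its frontier pointwise, so it preserves each component of $V_n$. Hence the compact sets $h_n(V_n)$ are nested as well. By (b) and Lemma \ref{combinatorics}, each component of $h_n(V_n)$ contains exactly three components of $h_{n+1}(V_{n+1})$. The diameters of these components tend to $0$ by (c). It follows that
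$$C=\bigcap_{n\ge0}h_n(V_n)$$
is homeomorphic to $\{1,2,3\}^{\BN}$, and so is a Cantor set.

Extend each $h_n$ to $\BS^3$ by fixing $\infty$. By (d), the restrictions
$$h_n:\BS^3\setminus V_n\longrightarrow\BS^3\setminus h_n(V_n)$$
are homeomorphisms between open sets, each extending the previous one. Their domains exhaust $M$ and their images exhaust $\BS^3\setminus C$. Together they define a homeomorphism $M\to\BS^3\setminus C$, and the theorem follows from Proposition \ref{metric}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 287 (1985), 645--656.

\bibitem{Agol}
I. Agol, \emph{Small $3$-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem{Antoine}
L. Antoine, \emph{Sur la possibilit\'e d'\'etendre l'hom\'eomorphie de deux figures \`a leurs voisinages}, C. R. Acad. Sci. Paris 171 (1920), 661--663.

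\bibitem{Babich}
A. Babich, \emph{Scrawny Cantor sets are not definable by tori}, Proc. Amer. Math. Soc. 115 (1992), 829--836.

\bibitem{Bing}
R. H. Bing, \emph{A homeomorphism between the $3$-sphere and the sum of two solid horned spheres}, Ann. of Math. (2) 56 (1952), 354--362.

\bibitem{CFMP}
F. Costantino, R. Frigerio, B. Martelli and C. Petronio, \emph{Triangulations of $3$-manifolds, hyperbolic relative handlebodies, and Dehn filling}, Comment. Math. Helv. 82 (2007); arXiv:math/0402339.

\bibitem{Cremaschi}
T. Cremaschi, \emph{Hyperbolization of infinite-type $3$-manifolds}, arXiv:1904.11359.

\bibitem{CVP}
T. Cremaschi and F. Vargas Pallete, \emph{Hyperbolic limits of Cantor set complements in the sphere}, arXiv:2006.03905.

\bibitem{FM}
B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HHMP}
D. Heard, C. Hodgson, B. Martelli and C. Petronio, \emph{Hyperbolic graphs of small complexity}, Experiment. Math. 19 (2010); arXiv:0804.4790.

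\bibitem{Skora}
R. Skora, \emph{Cantor sets in $S^3$ with simply connected complements}, Topology Appl. 24 (1986), 181--188.

\bibitem{SS}
J. Souto and M. Stover, \emph{A Cantor set with hyperbolic complement}, Conform. Geom. Dyn. 17 (2013), 58--67.

\end{thebibliography}

\end{document}
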